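# A necessary and sufficient condition for the explosion of symmetric branching Markov processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particles move according to a symmetric Markov process. They branch at a locally bounded rate and with an offspring law that depend arbitrarily on their position. Let $s(\lambda)$ be the probability that the population survives when every particle is also killed at rate $\lambda$. Under two mild assumptions, which concern the motion only, we prove that explosion in finite time has positive probability if and only if
$$\int_1^\infty|\log s(\lambda)|\,\frac{d\lambda}{\lambda^2}<\infty .$$
This criterion contains the tests of Dynkin and Grey as well as the threshold of Itô and McKean. We make it explicit for branching Brownian motion and for branching random walks on graphs, and we extend it to superprocesses with infinite mean. For instance, binary branching Brownian motion on the line with rate $\beta$ explodes if and only if $\int^\infty dR/\sqrt{1\vee\Lambda(R)}<\infty$, where $\Lambda(R)$ is the principal eigenvalue of $\frac12\Delta+\beta$ on $(-R,R)$.

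**Keywords** Branching Markov process, branching Brownian motion, superprocess, explosion, Esscher transform, logarithmic integral

## 1 Introduction

A branching process explodes when it produces infinitely many individuals in a finite time. If all individuals reproduce in the same way, with branching mechanism $\phi$, then this has positive probability exactly when $\int_{0+}du/|\phi(u)|<\infty$. The test is due to Dynkin for particle systems, see [15, p. 106], and to Grey [12] for continuous state branching processes (CSBP). It is the starting point of the work on the speed of explosion by Li and Zhou [18], Chaumont and Lamoureux [4], and Harris, Johnston and Pardo [14].

Much less is known when reproduction depends on a type or a position. Besides large families, explosion then has a second possible cause: migration toward places where branching is faster and faster. Savits [21] studied the problem for general branching Markov processes in 1969, but sharp answers seem to be confined to particular models. Itô and McKean [17, §5.14] showed that binary branching Brownian motion with rate $|x|^p$ explodes if and only if $p>2$. Erickson [10] proved non explosion for branching diffusions whose rate grows at most quadratically. Bocharov and Harris [1] found the threshold $p=1$ for the walk on $\mathbb Z$. For multitype CSBPs, Chaumont and Lamoureux [5] give necessary conditions and sufficient conditions, with a characterisation in a cyclic case with two types.

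In this article we solve the explosion problem for local branching over a large class of symmetric motions. The class includes Brownian motion, isotropic stable processes, walks on graphs of bounded degree and all reversible positive recurrent chains. No moment, monotonicity or regularity condition is put on the reproduction, and both birth and death rates may be unbounded. The two causes of explosion turn out to be measured by one stationary quantity, the survival probability $s(\lambda)$ under killing at rate $\lambda$.

In [4], an explosive CSBP is approximated by its Esscher transforms, which have finite mean. We borrow this device, but take as parameter a function of the position, namely the survival probability under killing. The resulting linear semigroups are self-adjoint, and Carne's transmutation formula [3] lets us transfer estimates from one killing rate to all larger ones. This proves necessity. For sufficiency, symmetry is used to show that the growth produced in a remote region is felt at the starting point. The weighted estimates follow the method of Davies [7, 2]. The division of time into summable steps is in the spirit of the uniqueness theorems of Täcklind and Grigor'yan, see [13].

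Section 2 describes the model and the family of Esscher semigroups. The main results are stated in Section 3, and all proofs are given in Section 4.

## 2 Branching Markov processes and the Esscher transform

### 2.1 A brief review of branching Markov processes

Let $E$ be a locally compact separable metric space and $m$ a Radon measure with full support. We write $\langle f,g\rangle=\int fg\,dm$, and $\|\cdot\|$ for the norm of $L^2(m)$. The motion $X$ is a conservative $m$-symmetric Hunt process with laws $\mathbf P_x$, generator $L$ and regular Dirichlet form $(\mathcal E,\mathcal F)$, see [11]. By the Beurling–Deny formula, $\mathcal E(f,f)$ is the total mass of the energy measure
$$\Gamma(f)(dx)=\Gamma^c(f)(dx)+\int_{y\in E}(f(x)-f(y))^2J(dx,dy),$$
where $\Gamma^c$ is the local part and $J$ is symmetric. For Brownian motion, $\Gamma(f)=\frac12|\nabla f|^2dx$. A *domain* is a relatively compact open set $B$, and $\tau_B=\inf\{t\ge0:X_t\notin B\}$.

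Particles move as independent copies of $X$. At rate $\beta(x)$, a particle at $x$ is replaced by $n$ particles at $x$ with probability $p_n(x)$, $n\in\{0,2,3,\dots\}$, see [16]. These functions are Borel and $\beta$ is locally bounded. We denote by $\mathbb P_x$ the law of the system issued from one particle at $x$. The branching mechanism is
$$\phi(x,u)=\beta(x)\Big(1-u-\sum_np_n(x)(1-u)^n\Big),\qquad u\in[0,1].$$
We often omit $x$, and we write $\phi'=\partial_u\phi$. The function $\phi$ is concave in $u$, with $\phi(0)=0$, $|\phi|\le\beta$ and $\phi'\ge-\beta$. In particular, for $u\in(0,1]$,
$$\phi(v)\le\phi(u)+\phi'(u)(v-u)\ \text{ for all }v,\qquad \phi(v)\ge v\,\frac{\phi(u)}u\ge v\phi'(u)\ \text{ for }v\le u. \tag{2.1}$$

The explosion time $\zeta$ is the limit, as $n\to\infty$, of the first birth time in generation $n$. Thus $\zeta\le t$ if and only if infinitely many particles are born during $[0,t]$. For Borel $f:E\to[0,1]$, set
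$$U_tf(x)=1-\mathbb E_x\Big(\prod_i\big(1-f(X^i_t)\big);\ \zeta>t\Big),\qquad u_t(x)=U_t0(x)=\mathbb P_x(\zeta\le t),$$
where the product is over the particles alive at time $t$. The maps $U_t$ are order preserving, and $U_{t+r}=U_tU_r$ by the branching property.

We make two standing assumptions on the motion.

**(H1)** There are a continuous function $w:E\to(0,1]$ in $\mathcal F$ and constants $K\ge1$, $\alpha\in(0,1)$ such that $\Gamma(w)\le Kw^2m$ and $\int w^{2\alpha}dm<\infty$.

**(H2)** There are a domain $O$, a Borel set $A\subset O$ with $m(A)>0$, and $N\ge1$ such that, for all small $t>0$ and all $x\in A$,
$$\mathbf P_x(X_t\in\cdot\,,\ t<\tau_O)\ge\exp(-t^{-N})\,\nu,\qquad\text{where }\nu=m(\cdot\cap A)/m(A).$$

Assumption (H1) expresses that volume grows at most exponentially. It holds in each of the following cases.

- The measure $m$ is finite. Take $w=1$.
- $X$ is Brownian motion on $\mathbb R^d$, or on a complete weighted manifold with at most exponential volume growth. Take $w=e^{-C\,\mathrm{dist}(o,\cdot)}$ with $C$ large.
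- $X$ is the simple random walk on a connected graph of bounded degree. Take the same $w$.
- $X$ is the isotropic stable process of index $a$ in $\mathbb R^d$. Take $w=(1+|x|^2)^{-(d+a)/4}$, and split the integral defining $\Gamma(w)$ at $|x-y|=(1+|x|)/2$.

Assumption (H2) holds for every Markov chain, with $A=O=\{o\}$. For the above diffusions and stable processes it holds with two concentric balls, by the usual lower bounds on Dirichlet heat kernels (see [6] for the stable case).

### 2.2 A family of semigroups indexed by the Esscher transform

For $\lambda>0$, kill each particle at the additional rate $\lambda$. This gives the branching process with mechanism $\phi(x,u)-\lambda u$. Let $s_\lambda(x)$ be the probability that its total progeny is infinite, starting from $x$. The function $s_\lambda$ is non increasing in $\lambda$. It is the largest $[0,1]$-valued solution of
$$Ls+\phi(x,s)=\lambda s, \tag{2.2}$$
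see Lemma 4.1.

The Esscher transform of $\phi$ with parameter $\varepsilon$ is $u\mapsto\phi(\varepsilon+u)-\phi(\varepsilon)$, and its slope at $0$ is $\phi'(\varepsilon)$. We take $\varepsilon=s_\lambda(x)$ and define the corresponding mean semigroup,
$$Q^\lambda_tg(x)=\mathbf E_x\Big(\exp\Big(\int_0^t\phi'\big(X_r,s_\lambda(X_r)\big)dr\Big)\,g(X_t)\Big),\qquad g\ge0.$$
Here $\phi'(x,0)$ may be infinite, and $0\times\infty=0$.

**Theorem 2.1.** *For $\lambda\ge K$, $(Q^\lambda_t)$ defines a semigroup of bounded self-adjoint operators on $L^2(m)$. Moreover, for all $t,r\ge0$, $\mu\ge\lambda$ and $g\ge0$:*

1. $u_{t+r}\le Q^\lambda_tu_r+e^{\lambda t}s_\lambda$;
2. $Q^\lambda_ts_\mu\le e^{\mu t}s_\mu$;
3. $\|Q^\lambda_tg\|\le e^{\lambda t}\|g\|$ *and* $\|w^{-1}Q^\lambda_tg\|\le e^{2\lambda t}\|w^{-1}g\|$.

## 3 On the explosion of branching Markov processes

### 3.1 Presentation of the problem

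We call the process *explosive* if $\mathbb P_\nu(\zeta<\infty)>0$. When $X$ has positive transition densities, this is equivalent to $\mathbb P_x(\zeta<\infty)>0$ for one, or for every, $x$. Indeed, if $u_t(x)>0$, then conditioning on the first branching shows that $u_t>0$ on a set of positive measure. Hence $u_{t+1}(y)\ge\mathbf E_y(e^{-\int_0^1\beta(X_r)dr}u_t(X_1))>0$ for all $y$.

Our aim is to characterise explosion in terms of
$$s(\lambda)=\nu(s_\lambda)=\int s_\lambda\,d\nu .$$
The following picture suggests the answer. About $1/s(\lambda)$ particles are enough to start growth at exponential rate $\lambda$. At this rate, the size $1/s(2\lambda)$ is reached after a time of order $|\log s(2\lambda)|/\lambda$, and then the rate doubles. Explosion should occur when these times are summable along $\lambda=2^k$. The difficulty is that different rates may be achieved in different, and increasingly remote, parts of $E$.

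### 3.2 The integral test

The following theorem is our main result. We set $|\log0|=\infty$.

**Theorem 3.1.** *Assume (H1) and (H2). For every locally bounded rate $\beta$ and every offspring law $(p_n(x))$, the following assertions are equivalent:*

*(i) $\mathbb P_\nu(\zeta<\infty)>0$;*

*(ii) $\mathbb P_x(\zeta\le t)>0$ for all $t>0$ and all $x\in A$;*

*(iii) $\displaystyle\int_1^\infty|\log s(\lambda)|\,\frac{d\lambda}{\lambda^2}<\infty$.*

If $\phi$ does not depend on $x$ and $\phi'(0)=\infty$, then $s(\lambda)$ is the positive root of $\phi(s)=\lambda s$. By Fubini's theorem,
$$\int_0^{s(1)}\frac{du}{\phi(u)}=\int_0^{s(1)}\frac{du}u\int_{\phi(u)/u}^\infty\frac{d\lambda}{\lambda^2}=\int_1^\infty\log\frac{s(1)}{s(\lambda)}\,\frac{d\lambda}{\lambda^2},$$
so that (iii) is Dynkin's test.

By Lemma 4.1, $u_t$ is the largest $[0,1]$-valued solution of $\partial_tu=Lu+\phi(x,u)$ with zero initial value. Thus Theorem 3.1 is also an Osgood criterion for the uniqueness of the null solution of this equation.

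The restriction $\alpha<1$ in (H1) is sharp.

**Proposition 3.1.** *There is a binary branching Markov chain which satisfies (H2), and (H1) with $\alpha=1$, and for which (iii) holds but (i) fails.*

### 3.3 Brownian motion and random walks

In this subsection we assume that $p_0=0$. This also covers bounded death rates: if $\beta p_0\le c$, then by comparison the survival probability lies between $s(\lambda+c)$ and $s(\lambda)$ computed with deaths suppressed, so (iii) is unaffected. We now remove the nonlinear equation (2.2) from the criterion.

Let $X$ be Brownian motion in $\mathbb R^d$ and $A$ the unit ball. For a domain $D$, the principal eigenvalue of $\frac12\Delta+V$ in $D$ is
$$\Lambda(D,V)=\sup\Big\{\int Vg^2-\tfrac12|\nabla g|^2\,dx:\ g\in H^1_0(D),\ \|g\|=1\Big\}.$$
Say that a pair $(\varepsilon,D)$, with $\varepsilon\in(0,1]$, is *$\lambda$-admissible* if $\Lambda(D,\phi(\cdot,\varepsilon)/\varepsilon)\le\lambda$. Define
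$$q(\lambda)=\inf\big\{\varepsilon+\mathbf E_\nu(e^{-\lambda\tau_D}):\ (\varepsilon,D)\text{ is $\lambda$-admissible}\big\}.$$
This measures how much must be discarded, by truncating families at size $1/\varepsilon$ and by confining particles to $D$, to bring the growth rate down to $\lambda$. The removal of sets of small capacity recalls Molchanov's criterion for discreteness of the spectrum [20].

**Theorem 3.2.** *There are $c,C>0$, depending only on $d$, such that for all $\lambda\ge1$,*
$$s(\lambda)\ge\tfrac14q(\lambda)^2\qquad\text{and}\qquad s(3\lambda)\le e^{C\sqrt\lambda}q(\lambda)^c. \tag{3.1}$$
*Hence branching Brownian motion is explosive if and only if $\int_1^\infty|\log q(\lambda)|\,\lambda^{-2}d\lambda<\infty$.*

**Corollary 3.1.** *Let the branching be binary and set $\Lambda(R)=\Lambda(\{|x|<R\},\beta)$. Assume either that $d=1$, or that $\beta(x)\le e^{C(1+|x|^2)}$ for some $C$. Then branching Brownian motion is explosive if and only if*
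$$\int_0^\infty\frac{dR}{\sqrt{1\vee\Lambda(R)}}<\infty. \tag{3.2}$$
*Condition (3.2) is necessary for explosion for every $d$ and every $\beta$.*

For $\beta=|x|^p$ we recover the threshold of Itô and McKean. The rate $|x|^2\log^a(e+|x|)$ is explosive if and only if $a>2$.

Now let $X$ jump at rate one along each edge of a connected graph of bounded degree. Let $A=\{o\}$, write $|x|$ for the distance from $o$, and set
$$\varepsilon_\lambda(x)=\max\{\varepsilon\in[0,1]:\phi(x,\varepsilon)\ge\lambda\varepsilon\},\qquad\gamma(\lambda)=\sup_x\lambda^{-|x|}\varepsilon_\lambda(x).$$

**Corollary 3.2.** *The branching random walk is explosive if and only if $\int_1^\infty|\log\gamma(\lambda)|\,\lambda^{-2}d\lambda<\infty$. For binary branching, this means that*
$$\sum_{n\ge0}\frac{\log b_n}{b_n}<\infty,\qquad\text{where }b_n=e\vee\max_{|x|\le n}\beta(x).$$

This contains the threshold of [1]. The rate $|x|\log^a(e+|x|)$ on an infinite graph is explosive if and only if $a>2$.

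### 3.4 Continuous state branching

Let $X$ again be any motion satisfying (H1) and (H2), and consider the mechanism
$$\psi(x,u)=a(x)u+b(x)u^2+\int_{(0,\infty)}\big(e^{-ur}-1+ur\mathbf 1_{\{r<1\}}\big)\pi(x,dr).$$
Here $a$, $b\ge0$ and $\int(r^2\wedge1)\pi(\cdot,dr)$ are bounded Borel functions. The mean may be infinite.

For $\varepsilon\in(0,1]$, the Esscher transform $\psi^{(\varepsilon)}(x,u)=\psi(x,u+\varepsilon)-\psi(x,\varepsilon)$ has bounded mean. It therefore defines a superprocess $Z^{(\varepsilon)}$ with motion $X$, see [19, Chapter 2], which we start from $\nu$. We call $\psi$ *explosive* if, for some $t$, the family of total masses $Z^{(\varepsilon)}_t(E)$, $\varepsilon\in(0,1]$, is not tight. When $E$ is a single point, this is the approximation scheme of [4], and the next result is Grey's test.

**Theorem 3.3.** *For $\lambda$ large, let $\hat s_\lambda$ be the largest $[0,1]$-valued solution of $Ls=\psi(x,s)+\lambda s$. Then $\psi$ is explosive if and only if $\int^\infty|\log\nu(\hat s_\lambda)|\,\lambda^{-2}d\lambda<\infty$.*

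## 4 Proofs

### 4.1 Proof of Theorem 2.1

Equations are understood in the mild sense. Let $B$ be a domain and $\tau=\tau_B$. For $v$ bounded and $h$ bounded on $B$, we say that $\partial_tv=Lv+h$ in $B$ if
$$v(t,x)=\mathbf E_x\Big(v(t-t\wedge\tau,X_{t\wedge\tau})+\int_0^{t\wedge\tau}h(t-r,X_r)\,dr\Big),\qquad x\in B. \tag{4.1}$$
When $v$ and $h$ do not depend on time, we write $Lv+h=0$. By the strong Markov property, (4.1) passes to subdomains.

For $V$ bounded on $B$, put $Q_t^{B,V}g(x)=\mathbf E_x(e^{\int_0^tV(X_r)dr}g(X_t);\,t<\tau)$. The Feynman–Kac formula (see [9, Chapter 4]) says that (4.1) is equivalent to
$$v(t)=Q^{B,V}_tv(0)+\int_0^tQ^{B,V}_r\big[(h-Vv)(t-r)\big]dr+\mathbf E_\cdot\Big(e^{\int_0^\tau V(X_r)dr}v(t-\tau,X_\tau);\ \tau\le t\Big). \tag{4.2}$$
Conditioning on the first branching gives (4.2) for $v=U_tf$, with $V=-\beta$ and $h=\phi(v)$. So $U_tf$ solves $\partial_tv=Lv+\phi(v)$ in every domain. In the same way, $s_\lambda$ solves (2.2) in every domain.

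The next lemma is the classical maximality property of these solutions.

**Lemma 4.1.** *Let $v$ take values in $[0,1]$ and solve $\partial_tv=Lv+h$, either in every domain, or in one domain outside which it vanishes. If $h\le\phi(v)$, then $v(t)\le U_tv(0)$. If $v$ and $h$ do not depend on time and $h\le\phi(v)-\lambda v$, then $v\le s_\lambda$.*

*Proof.* Apply (4.2) with $V=-\beta$. The boundary term either vanishes or tends to $0$ as $B\uparrow E$. Hence $v\le\mathcal Tv$, where
$$\mathcal Ty(t,x)=\mathbf E_x\Big(e^{-\int_0^t\beta(X_l)dl}v(0,X_t)+\int_0^te^{-\int_0^r\beta(X_l)dl}\,[\phi(y)+\beta y](t-r,X_r)\,dr\Big).$$
The function $\phi(y)+\beta y$ is non negative and non decreasing in $y$, so $v\le\mathcal T^n1$ for all $n$.

Select each particle alive at time $t$ independently, with probability $v(0,\cdot)$ evaluated at its position. Then $\mathcal T^n1(t,x)$ is the probability that generation $n$ is reached by time $t$ or that a particle of an earlier generation is selected. This tends to $U_tv(0)(x)$.

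For the second assertion, apply the first one to the killed process. It shows that $v$ is at most the probability that this process has exploded by time $t$ or is alive at time $t$. Let $t\to\infty$. $\square$

We shall need local versions of $s_\lambda$. In the process killed at rate $\lambda$, stop the particles when they leave a domain $B$. Independently, mark each stopped particle with probability $a$, and each particle removed by the additional killing with probability $\delta$. Let $s_\lambda[B,\delta,a]$ be the probability of seeing infinitely many particles or at least one mark. This function equals $a$ outside $B$ and solves
$$Lv+\phi(v)-\lambda v+\lambda\delta=0\quad\text{in }B. \tag{4.3}$$
On $B$ it is at least $(\delta\wedge a)\lambda/(\lambda+\sup_B\beta)$, as one sees by looking at the first particle. If the killed process has finite progeny, then all its particles stay in a compact set. Therefore, for domains $B_n\uparrow E$,
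$$s_\lambda\le s_\lambda[B,0,1],\qquad s_\lambda[B,\delta,\delta]\downarrow s_\lambda[B,0,0]\ \text{ as }\delta\downarrow0,\qquad s_\lambda[B_n,1/n,1]\downarrow s_\lambda. \tag{4.4}$$

Next we record two facts about $\mathcal E$. We extend it to $\mathcal F+\mathbb R$ by $\mathcal E(1,\cdot)=0$. We write $\mathcal F_B$ for the functions of $\mathcal F$ which vanish quasi-everywhere outside $B$. This is the Dirichlet space of $X$ killed at $\tau_B$, see [11, §4.4].

Suppose that $Lv+h=0$ in $B$ and that $v$ equals a constant $a$ outside $B$. By (4.2) with $V=-1$, the function $v-a$ is the $1$-resolvent of the killed motion applied to $h+v-a$. Hence
$$v-a\in\mathcal F_B\qquad\text{and}\qquad\mathcal E(v,g)=\langle h,g\rangle\ \text{ for all }g\in\mathcal F_B. \tag{4.5}$$

For bounded $y\in\mathcal F+\mathbb R$ and bounded $\chi\in\mathcal F$, with $z=y^+$,
$$\mathcal E(y,\chi^2z)\ge\mathcal E(\chi z,\chi z)-\int z^2\,d\Gamma(\chi). \tag{4.6}$$
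For the local part this is the Leibniz rule. For the jump part, denote by a prime the value at the second point. Then (4.6) follows from $2zz'\le z^2+z'^2$ and
$$(y-y')(\chi^2z-\chi'^2z')\ge(z-z')(\chi^2z-\chi'^2z')=(\chi z-\chi'z')^2-zz'(\chi-\chi')^2 .$$

**Lemma 4.2.** *Let $Q=Q^{B,V}$, and let $v\ge0$ solve $Lv+h=0$ in $B$ with $h\ge(V-\lambda)v$. Then $Q_tv\le e^{\lambda t}v$. If moreover $v>0$ on $B$, then $\|Q_t\|\le e^{\lambda t}$, that is,*
$$\int Vg^2\,dm\le\mathcal E(g,g)+\lambda\|g\|^2,\qquad g\in\mathcal F_B, \tag{4.7}$$
*and $\|w^{-1}Q_tg\|\le e^{(\lambda+K)t}\|w^{-1}g\|$.*

*Proof.* The first claim is (4.2) with potential $V-\lambda$. If $v>0$ on $B$, then $(Q_tg)^2\le e^{\lambda t}v\,Q_t(g^2/v)$ by the Cauchy–Schwarz inequality. Integrating and using symmetry gives $\|Q_t\|\le e^{\lambda t}$.

Now let $z=Q_tg$, with $g\ge0$ bounded. By (4.6), (4.7) and (H1),
$$\tfrac12\tfrac d{dt}\|wz\|^2=-\mathcal E(z,w^2z)+\int Vw^2z^2\,dm\le(\lambda+K)\|wz\|^2 .$$
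So the operator $wQ_tw^{-1}$ has norm at most $e^{(\lambda+K)t}$, and so has its adjoint. $\square$

*Proof of Theorem 2.1.* Let $v_n=s_\lambda[B_n,1/n,1]$ and $V_n=\phi'(v_n)$, which is bounded on $B_n$. Put $Q^{(n)}=Q^{B_n,V_n}$. Since $v_n\downarrow s_\lambda$ and $\phi'$ is non increasing, $Q^{(n)}_tg\uparrow Q^\lambda_tg$ for $g\ge0$.

By (2.1) and (4.3), Lemma 4.2 applies to $v_n$. Since $s_\mu\le v_n$, its first claim also applies to $s_\mu$, with $\mu$ in place of $\lambda$. Monotone convergence gives symmetry, the semigroup property, and assertions 2 and 3.

The function $y(t)=u_{t+r}-v_n$ is non positive outside $B_n$. In $B_n$ it solves $\partial_ty=Ly+h$, where, by (2.1),
$$h=\phi(u_{t+r})-\phi(v_n)+\lambda v_n-\lambda/n\le V_ny+\lambda v_n.$$
Hence (4.2) yields
$$u_{t+r}-v_n\le Q^{(n)}_tu_r+\lambda\int_0^tQ^{(n)}_lv_n\,dl\le Q^\lambda_tu_r+(e^{\lambda t}-1)v_n.$$
Letting $n\to\infty$ proves assertion 1. $\square$

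### 4.2 Proof of the results in Subsection 3.2 (the integral test)

Set $\lambda_k=4^kK$. Since $s(\lambda)$ is non increasing, (iii) is equivalent to
$$\sum_k|\log s(\lambda_k)|/\lambda_k<\infty. \tag{4.8}$$
Clearly (ii) implies (i). We prove that (i) implies (4.8), and then that (4.8) implies (ii).

#### 4.2.1 Necessity

Theorem 2.1 gives $\langle Q^\lambda_rg,s_\mu\rangle\le e^{\mu r}\langle g,s_\mu\rangle$, which is too weak when $\mu$ is much larger than $\lambda$. The key point is that, up to a small error in $L^2$, the exponent may be taken of order $\sqrt\mu$.

**Lemma 4.3.** *Let $\mu\ge\lambda\ge K$, $r\ge0$, $y>0$, and let $g\ge0$ belong to $L^1\cap L^2$. Then $Q^\lambda_rg=G+H$, where*
$$\langle|G|,s_\mu\rangle\le\exp\big(\lambda r+3\sqrt{(1+\mu r)y}\,\big)\langle g,s_\mu\rangle\qquad\text{and}\qquad\|H\|\le2e^{\lambda r-y}\|g\|.$$

*Proof.* Let $n=\lfloor\mu r\rfloor+1$ and $\Pi=e^{-\lambda r/n}Q^\lambda_{r/n}$. This is a self-adjoint contraction of $L^2$. Write $[f]=\langle|f|,s_\mu\rangle$. By positivity, symmetry and assertion 2 of Theorem 2.1, $[\Pi f]\le e\,[f]$.

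Let $T_i$ be the Chebyshev polynomials. Then $\|T_i(\Pi)\|\le1$. The recursion $T_{i+1}(x)=2xT_i(x)-T_{i-1}(x)$ and the inequality $2e+1\le e^2$ give $[T_i(\Pi)g]\le e^{2i}[g]$.

Let $S$ be a simple random walk on $\mathbb Z$. Since $\cos^n\vartheta=\mathrm E\cos(S_n\vartheta)$, we have Carne's formula [3],
$$\Pi^n=\sum_{i\ge0}\mathrm P(|S_n|=i)\,T_i(\Pi).$$
In the resulting expansion of $Q^\lambda_rg=e^{\lambda r}\Pi^ng$, let $G$ collect the terms with $i\le\sqrt{2ny}$, and $H$ the others. The bound on $G$ follows from $2\sqrt2\le3$. The bound on $H$ follows from Hoeffding's inequality, $\mathrm P(|S_n|>\sqrt{2ny})\le2e^{-y}$. $\square$

*Proof that (i) implies (4.8).* Choose $t_0$ such that $a_0:=\mathbb P_\nu(\zeta\le t_0)>0$. Let $g_0=\mathbf 1_A/m(A)$ and $c_0=\|g_0/w\|<\infty$. Fix $M\ge1$ so large that
$$4c_0\|w^\alpha\|\,e^{(3-(1-\alpha)M)Y}\le a_04^{-Y}\qquad\text{for all }Y\ge1. \tag{4.9}$$

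We shall construct functions $g_k\ge0$ and times $t_0\ge t_1\ge\dots\ge0$. Write
$$r_k=t_k-t_{k+1},\qquad Y_k=k+1+\sum_{i\le k}\lambda_ir_i,\qquad a_k=\langle g_k,u_{t_k}\rangle.$$
They will satisfy
$$a_k\ge4^{-k}a_0,\qquad\|g_k/w\|\le c_0\exp\Big(2\sum_{i<k}\lambda_ir_i\Big), \tag{4.10}$$
$$\langle g_{k+1},s_{\lambda_j}\rangle\le\exp\big(4\sqrt M\,3^{j-k}Y_k\big)\,\langle g_k,s_{\lambda_j}\rangle\qquad\text{for all }j>k. \tag{4.11}$$
Suppose that $g_k$ and $t_k$ satisfy (4.10). Note that $g_k\in L^1\cap L^2$, because $w\in L^2$ and $w\le1$.

*Choice of $t_{k+1}$.* Let $r_k$ be the smallest $r\ge0$ such that
$$e^{\lambda_kr}\langle g_k,s_{\lambda_k}\rangle\ge a_k/2. \tag{4.12}$$
Since $u_0=0$, Theorem 2.1 gives $u_{t_k}\le e^{\lambda_kt_k}s_{\lambda_k}$. So $r_k$ exists and $r_k\le t_k$. Put $t_{k+1}=t_k-r_k$ and $f=Q^{\lambda_k}_{r_k}g_k$. Then
$$\langle f,u_{t_{k+1}}\rangle\ge a_k/2. \tag{4.13}$$
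This is trivial if $r_k=0$. Otherwise equality holds in (4.12) at $r=r_k$, and (4.13) follows by integrating assertion 1 of Theorem 2.1 against $g_k$. By assertion 3,
$$\|f/w\|\le c_0\exp\Big(2\sum_{i\le k}\lambda_ir_i\Big)\le c_0e^{2Y_k}.$$

*Choice of $g_{k+1}$.* For each $j>k$, apply Lemma 4.3 with $\mu=\lambda_j$ and $y=M(j-k)Y_k$, and write $f=G_j+H_j$. Put
$$H=\sum_{j>k}|H_j|,\qquad g_{k+1}=(f-H)^+ .$$
Then $g_{k+1}\le|G_j|$ for every $j>k$. Moreover $1+\lambda_jr_k\le4^{j-k}Y_k$, and $2^i\sqrt i\le3^i$ for $i\ge1$. So Lemma 4.3 gives (4.11). Since $g_{k+1}\le f$, the second bound in (4.10) holds at rank $k+1$.

It remains to bound the mass which has been removed. Since $\|g_k\|\le c_0e^{2Y_k}$,
$$\|H\|\le2c_0e^{3Y_k}\sum_{i\ge1}e^{-MiY_k}\le4c_0e^{(3-M)Y_k}.$$
Hölder's inequality and (4.9) now give
$$\int(f\wedge H)\,dm\le\int(f/w)^\alpha H^{1-\alpha}w^\alpha\,dm\le\|f/w\|^\alpha\|H\|^{1-\alpha}\|w^\alpha\|\le4^{-k-1}a_0.$$
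As $f-g_{k+1}=f\wedge H$ and $u\le1$, (4.13) yields $a_{k+1}\ge a_k/2-4^{-k-1}a_0\ge4^{-k-1}a_0$. This completes the construction.

*Conclusion.* By (4.10) and (4.12), $\langle g_j,s_{\lambda_j}\rangle\ge a_0e^{-2Y_j}$. Apply (4.11) for $k=j-1,\dots,0$, and recall that $\langle g_0,s_{\lambda_j}\rangle=s(\lambda_j)$. We obtain
$$|\log s(\lambda_j)|\le C\sum_{k\le j}3^{j-k}Y_k,$$
with $C$ independent of $j$. Since $\sum_ir_i\le t_0$, it follows that
$$\sum_j\frac{|\log s(\lambda_j)|}{\lambda_j}\le4C\sum_k\frac{Y_k}{\lambda_k}\le4C\Big(\sum_k\frac{k+1}{\lambda_k}+\frac43t_0\Big)<\infty.\qquad\square$$

#### 4.2.2 Sufficiency

We first show that, if the killing rate is halved, survival can be achieved inside a set of controlled volume. In this part, the constants depend only on the motion.

**Lemma 4.4.** *If $\lambda\ge8K$ and $s(2\lambda)>0$, then there is a domain $B$ such that*
$$m(B)\le Cs(2\lambda)^{-C}\qquad\text{and}\qquad\nu\big(s_\lambda[B,0,0]\big)\ge s(2\lambda)/2.$$

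*Proof.* Let $\eta\in(0,1)$, $W=\{w>\eta\}$ and $\xi=(w-\eta)^+\in\mathcal F_W$. By (H1),
$$m(W)\le C\eta^{-2\alpha},\qquad\|w-\xi\|^2\le C\eta^{2-2\alpha},\qquad\Gamma(\xi)\le\Gamma(w)\le Kw^2m.$$
The part of $\mathcal E$ on $W$ is regular [11, Theorem 4.4.3]. So there is $\chi\in\mathcal F\cap C_c(W)$ with
$$\mathcal E(\chi-\xi,\chi-\xi)+\|\chi-\xi\|^2\le\eta^{2-2\alpha}.$$
Choose a domain $B$ with $\operatorname{supp}\chi\subset B\subset W$.

For $\delta>0$, put $\sigma=s_\lambda[B,\delta,\delta]$ and $V=\phi'(\sigma)$. By Lemma 4.2, $V$ satisfies (4.7). Let $y=s_{2\lambda}[B,0,1]-\sigma$ and $z=y^+\le1$. By (4.3) and (2.1), $Ly+h=0$ in $B$ with $h\le(V-2\lambda)y$.

Apply (4.5) with $g=\chi^2z$, and then (4.6) and (4.7). This gives
$$\lambda\|\chi z\|^2\le\int z^2\,d\Gamma(\chi)\le2K\|wz\|^2+2\eta^{2-2\alpha}.$$
On the other hand, $\|wz\|^2\le2\|\chi z\|^2+C\eta^{2-2\alpha}$. Since $\lambda\ge8K$, we deduce that $\|wz\|\le C\eta^{1-\alpha}$. As $w$ is bounded below on $A$, this implies $\nu(z)\le C_1\eta^{1-\alpha}$ for some $C_1\ge1$.

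Letting $\delta\downarrow0$ and using (4.4), we get $\nu(s_\lambda[B,0,0])\ge s(2\lambda)-C_1\eta^{1-\alpha}$. It remains to choose $\eta$ so that $C_1\eta^{1-\alpha}=s(2\lambda)/2$. $\square$

The next lemma says that growth at rate $\lambda$, wherever it takes place in $B$, is felt in $A$.

**Lemma 4.5.** *Let $\sigma=s_\lambda[B,0,0]$ and assume that $\|\sigma\|>0$. Then for all $t\ge0$,*
$$\big\langle\mathbf 1_A,U_t(e^{-\lambda t}\mathbf 1_A)\big\rangle\ge\|\sigma\mathbf 1_A\|^4/\|\sigma\|^2 .$$

*Proof.* Put $V_n=n\wedge(\phi(\sigma)/\sigma)$ on $\{\sigma>0\}$, and $V_n=0$ elsewhere. Let $Q=Q^{B,V_n}$ and $h_n=\phi(\sigma)-V_n\sigma$. Then $0\le h_n\le\beta$ and $h_n\to0$ pointwise. By (4.2),
$$\sigma=e^{-\lambda t}Q_t\sigma+\int_0^te^{-\lambda r}Q_rh_n\,dr .$$
Let $f=\sigma\mathbf 1_A$, so that $Q_rf\le Q_r\sigma\le e^{\lambda r}\sigma$. By symmetry,
$$0\le\langle f,\sigma\rangle-e^{-\lambda t}\langle f,Q_t\sigma\rangle\le t\langle\sigma,h_n\rangle\xrightarrow[n\to\infty]{}0. \tag{4.14}$$

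For $r\le t$, the function $v(r)=e^{-\lambda t}Q_rf$ satisfies $0\le v\le\sigma$. It vanishes outside $B$ and solves $\partial_rv=Lv+V_nv$ in $B$. By (2.1), $V_nv\le\phi(v)$. So Lemma 4.1 gives $v(t)\le U_t(e^{-\lambda t}\mathbf 1_A)$.

Finally, $Q_t$ is positive semidefinite, so the Cauchy–Schwarz inequality yields
$$\langle\mathbf 1_A,v(t)\rangle\ge e^{-\lambda t}\langle f,Q_tf\rangle\ge\frac{\big(e^{-\lambda t}\langle f,Q_t\sigma\rangle\big)^2}{\|\sigma\|^2}.$$
Here we used $e^{-\lambda t}\langle\sigma,Q_t\sigma\rangle\le\|\sigma\|^2$. We conclude by (4.14), since $\langle f,\sigma\rangle=\|\sigma\mathbf 1_A\|^2$. $\square$

*Proof that (4.8) implies (ii).* We have $\|\sigma\|^2\le m(B)$ and $\|\sigma\mathbf 1_A\|^2\ge m(A)\nu(\sigma)^2$. So Lemmas 4.4 and 4.5 give constants $c\in(0,1)$ and $C$ such that
$$\nu\big(U_t(e^{-\lambda t}\mathbf 1_A)\big)\ge\rho(\lambda):=c\,s(2\lambda)^C,\qquad t\ge0,\ \lambda\ge8K. \tag{4.15}$$
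Consider the event that the first particle stays in $O$ and does not branch up to time $\delta$. By (H2), for all small $\delta$ and all $f:E\to[0,1]$,
$$U_\delta f\ge\tfrac12\exp(-\delta^{-N})\,\nu(f)\,\mathbf 1_A. \tag{4.16}$$

For $k$ large, set
$$\delta_k=\lambda_k^{-1/(N+1)},\qquad\theta_k=\tfrac12\exp(-\delta_k^{-N})\rho(\lambda_{k+1}),\qquad l_k=|\log\theta_k|/\lambda_k.$$
Then $\theta_k\to0$. Since $\delta_k^{-N}/\lambda_k=\delta_k$, (4.8) shows that $t^*_k:=\sum_{i\ge k}(\delta_i+l_{i+1})$ is finite, and hence tends to $0$.

By (4.15) with $\lambda=\lambda_{k+1}$ and $t=l_{k+1}$, followed by (4.16),
$$U_{\delta_k+l_{k+1}}(\theta_{k+1}\mathbf 1_A)\ge\theta_k\mathbf 1_A.$$
Iterating, we find for every $n>k$ a time $t\le t^*_k$ such that $U_t(\theta_n\mathbf 1_A)\ge\theta_k\mathbf 1_A$. Let $\mathcal N$ be the number of particles born during $[0,t^*_k]$. Then for $x\in A$,
$$\theta_k\le\mathbb P_x(\zeta\le t^*_k)+\mathbb E_x\big(1\wedge\theta_n\mathcal N;\ \mathcal N<\infty\big).$$
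Letting $n\to\infty$ gives $\mathbb P_x(\zeta\le t^*_k)\ge\theta_k>0$. This proves (ii) and ends the proof of Theorem 3.1. $\square$

*Proof of Proposition 3.1.* Let $E=\mathbb Z_+$ and $A=\{0\}$. For $j\ge1$, the chain jumps from $0$ to $j$ at rate $2^{-j}$, and from $j$ to $0$ at rate $c_j=\exp(-8^j)$. It is symmetric with respect to $m(0)=1$, $m(j)=2^{-j}/c_j$. The function $w(0)=1$, $w(j)=\sqrt{c_j}$ belongs to $L^2=\mathcal F$ and satisfies $\Gamma(w)\le w^2m$. Let $\beta(0)=0$ and $\beta(j)=4^j$.

For $\lambda\ge1$, take the least $j$ with $4^j\ge4\lambda$. In the killed process, a family founded at $j$ survives at that site with probability at least $1/2$. Hence $s(\lambda)\ge2^{-j-1}/(1+\lambda)\ge c\lambda^{-3/2}$, and (iii) holds.

Now consider a particle at $0$. The mean number of first returns to $0$ along its lines of descent, within one unit of time, is at most $\sum_j2^{-j}c_je^{4^j}<1$. So the visits to $0$ during $[0,1]$ are dominated by a subcritical Galton–Watson tree. Each visit starts at most one linear birth and death process, and these do not explode. The same holds from any starting point. Thus $u_1=0$, and $u_n=U_1^n0=0$ for all $n$. $\square$

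### 4.3 Proof of the results in Subsection 3.3 (Brownian motion and random walks)

Here $\phi\ge0$. Let $k_t$ be the Gaussian kernel. For $\lambda,R\ge1$, $|x|\le2R$ and $R/\sqrt\lambda\le t\le2R/\sqrt\lambda$, we have, with $C_0=C_0(d)$,
$$e^{-\lambda t}k_t(x)\ge e^{-C_0\sqrt\lambda R}\qquad\text{and}\qquad\int_0^\infty e^{-\lambda r}k_r(x)\,dr\ge e^{-C_0\sqrt\lambda R}. \tag{4.17}$$
We write $\mathcal E_\lambda(g)=\mathcal E(g,g)+\lambda\|g\|^2$.

*Proof of Theorem 3.2.* Let $v=s_\lambda[B_n,1/n,1]$, which is positive and continuous in $B_n$. For $\varepsilon\in(0,1]$, let $D=\{x\in B_n:v(x)<\varepsilon\}$. In $D$ we have $\phi(v)\ge v\phi(\varepsilon)/\varepsilon$, so $(\varepsilon,D)$ is $\lambda$-admissible by Lemma 4.2.

Since $v\ge\varepsilon$ outside $D$ and $\phi\ge0$, (4.2) with $V=-\lambda$ gives $v\ge\varepsilon\,\mathbf E_\cdot(e^{-\lambda\tau_D})$. Hence $q(\lambda)\le\varepsilon+\nu(v)/\varepsilon$. Letting $n\to\infty$ and optimising in $\varepsilon$ proves the first bound in (3.1).

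For the second bound, let $(\varepsilon,D)$ be $\lambda$-admissible, and set
$$V=\phi(\cdot,\varepsilon)/\varepsilon\ge0,\qquad\eta=\varepsilon+\mathbf E_\nu(e^{-\lambda\tau_D}).$$
We must show that $s(3\lambda)\le e^{C\sqrt\lambda}\eta^c$. This is trivial if $\eta>e^{-2C_0\sqrt\lambda}$. So we may assume that $R:=\log(1/\eta)/(2C_0\sqrt\lambda)\ge1$.

Let $B=\{|x|<R\}$ and $F=\bar B\setminus D$. Let $e_F(x)$ be the probability that $X$, started at $x$, hits $F$ before an independent exponential time of rate $\lambda$. This is the $\lambda$-equilibrium potential of $F$. It equals $1$ quasi-everywhere on $F$, and it is the $\lambda$-potential of a positive measure on $F$ with total mass $\kappa=\mathcal E_\lambda(e_F)$. By (4.17),
$$\kappa\,e^{-C_0\sqrt\lambda R}\le\nu(e_F)\le\mathbf E_\nu(e^{-\lambda\tau_D})\le\eta,$$
so that $\kappa\le\sqrt\eta$.

Now put
$$v=s_{3\lambda}[B,0,1],\qquad y=v-2e_F-\varepsilon,\qquad z=y^+,$$
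$$\omega(x)=e^{-\sqrt\lambda|x|},\qquad\xi=(\omega-e^{-\sqrt\lambda R})^+.$$
On $\{z>0\}$ we have $v>\varepsilon$, and hence $\phi(v)\le Vv=V(z+2e_F+\varepsilon)$. Use (4.5) and the fact that $e_F$ is the potential of a positive measure. We get
$$\mathcal E(y,\xi^2z)+3\lambda\|\xi z\|^2\le\int V\xi^2z^2\,dx+I,\qquad I:=\int V(2e_F+\varepsilon)\,z\,\xi^2dx.$$
The function $\xi z$ vanishes quasi-everywhere outside $D$, so it belongs to $H^1_0(D)$. Admissibility and (4.6) then give $2\lambda\|\xi z\|^2\le\frac\lambda2\|\omega z\|^2+I$. Since $\|\omega z\|^2\le2\|\xi z\|^2+Ce^{-\sqrt\lambda R}$, we obtain
$$\|\omega z\|^2\le2I/\lambda+C\eta^{1/(2C_0)}. \tag{4.18}$$

To bound $I$, let $\chi=\xi(1-e_F)$. Both $\chi$ and $e_F\chi$ belong to $H^1_0(D)$. The product rule and $|\nabla\xi|\le\sqrt\lambda\,\omega$ give $\mathcal E_\lambda(\chi)\le C\lambda$ and $\mathcal E_\lambda(e_F\chi)\le C\kappa$. On $\{z>0\}$ we have $e_F<1/2$, so $z\xi^2\le4\chi^2$. By the Cauchy–Schwarz inequality and admissibility,
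$$I\le4\int V(2e_F+\varepsilon)\chi^2dx\le8\sqrt{\mathcal E_\lambda(\chi)\,\mathcal E_\lambda(e_F\chi)}+4\varepsilon\,\mathcal E_\lambda(\chi)\le C\lambda\eta^{1/4}.$$
Finally, $s(3\lambda)\le\nu(v)\le Ce^{\sqrt\lambda}\|\omega z\|+2\eta$. With (4.18), this proves (3.1). The last assertion follows from Theorem 3.1. $\square$

*Proof of Corollary 3.1.* Here $\phi(u)=\beta u(1-u)$. Let $R(\lambda)=\sup\{R:\Lambda(R)\le\lambda\}$. By Fubini's theorem, the integral in (3.2) equals $\frac12\int_1^\infty R(\lambda)\lambda^{-3/2}d\lambda$.

*Necessity.* If $R<R(\lambda)$, the ball of radius $R$ is $\lambda$-admissible with every $\varepsilon$. To leave it from $A$, one coordinate must move by $(R-1)/\sqrt d$. Hence
$$q(\lambda)\le2d\exp\big(-\sqrt{2\lambda/d}\,(R(\lambda)-1)\big).$$
By Theorem 3.2, explosion implies (3.2).

*Sufficiency for $d=1$.* Assume (3.2). Let $(\varepsilon,D)$ be $\lambda$-admissible, with $\lambda\ge1$, $\varepsilon\le1/2$ and $D\supset(-R-2,R+2)$. Then $\int\beta g^2\le\|g'\|^2+2\lambda\|g\|^2$ on $H^1_0(D)$. Taking for $g$ a trapezoid, we get $\int_I\beta\le8\sqrt\lambda$ for every interval $I\subset[-R-1,R+1]$ of length $\lambda^{-1/2}$.

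On such an interval, $\sup_Ig^2\le\sqrt\lambda\int_Ig^2+2\int_I|gg'|$. Summing over consecutive intervals, we obtain for $g\in H^1_0(-R,R)$,
$$\int\beta g^2\le8\lambda\|g\|^2+16\sqrt\lambda\,\|g\|\,\|g'\|\le\tfrac12\|g'\|^2+136\lambda\|g\|^2 .$$
Thus $R\le R(136\lambda)$. Consequently, every admissible pair either has $\varepsilon>1/2$, or has a set $D$ which omits a point $x$ with $|x|\le R(136\lambda)+3$. Therefore
$$q(\lambda)\ge\tfrac12\wedge\exp\big(-\sqrt{2\lambda}\,(R(136\lambda)+4)\big),$$
and Theorem 3.2 gives explosion.

*Sufficiency under the growth condition.* Since $R(\cdot)$ is non decreasing, (3.2) implies $R(\lambda)\le C\sqrt\lambda$ for $\lambda\ge1$. Let $R=R(2\lambda)+1$ and $M=\lambda+\sup_{|x|<R}\beta(x)$. The growth condition gives $\log M\le C\sqrt\lambda R$.

Let $f\ge0$ be the principal eigenfunction of $\frac12\Delta+\beta$ in the ball of radius $R$, with maximum $1$ and extended by $0$. Then $f\le e\,k_{1/M}*f$, so $\int f\ge cM^{-d/2}$.

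The function $v=\lambda f/M$ satisfies $\beta v\le\lambda$. Since $\Lambda(R)>2\lambda$, we have $(\beta-\Lambda(R))v\le\phi(v)-\lambda v$, and Lemma 4.1 gives $v\le s_\lambda$. Moreover $s_\lambda\ge e^{-\lambda t}k_t*s_\lambda$, because $\phi\ge0$. So by (4.17),
$$s(\lambda)\ge e^{-C_0\sqrt\lambda R}\int v\ge e^{-C\sqrt\lambda R}.$$
Theorem 3.1 gives explosion. $\square$

*Proof of Corollary 3.2.* Let $d_*\ge2$ be a bound on the degrees, and let $\lambda>2d_*$. Equation (2.2) reads
$$(\lambda+\deg x)\,s_\lambda(x)=\phi(x,s_\lambda(x))+\sum_{y\sim x}s_\lambda(y). \tag{4.19}$$
Thus $s_\lambda(x)\ge s_\lambda(y)/(2\lambda)$ for $y\sim x$. Lemma 4.1, applied to $\varepsilon_{2\lambda}(x)\mathbf 1_{\{x\}}$, gives $s_\lambda(x)\ge\varepsilon_{2\lambda}(x)$. Hence $s(\lambda)\ge\gamma(2\lambda)$.

Conversely, if $s_\lambda(x)>\varepsilon_{\lambda/2}(x)$, then (4.19) provides a neighbour $y$ with $s_\lambda(y)\ge\lambda s_\lambda(x)/(2d_*)$. Start at $o$ and follow such neighbours. Since $s_\lambda\le1$, after some number $n$ of steps we reach a point $x$ with $s_\lambda(x)\le\varepsilon_{\lambda/2}(x)$. As $n\ge|x|$, this gives $s(\lambda)\le\gamma(\lambda/(2d_*))$. The first claim now follows from Theorem 3.1.

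For binary branching, $\varepsilon_\lambda(x)=(1-\lambda/\beta(x))^+$. For $\lambda\ge e$, let $n(\lambda)=\#\{n\ge0:b_n\le\lambda\}$. Then $\frac12\lambda^{-n(2\lambda)}\le\gamma(\lambda)\le\lambda^{-n(\lambda)}$. It remains to note that
$$\int_e^\infty n(\lambda)\frac{\log\lambda}{\lambda^2}\,d\lambda=\sum_{n\ge0}\frac{1+\log b_n}{b_n}.\qquad\square$$

### 4.4 Proof of Theorem 3.3

We use the classical Poissonisation of a branching mechanism, see [8]. Let $c=1+\sup_x|\psi(x,1)|$ and $\Psi(u)=\psi(u)+cu$. By convexity, $\beta:=\Psi'(1)\ge\Psi(1)>0$, and $\beta$ is bounded.

The function $z\mapsto z+\Psi(1-z)/\beta$ has non negative Taylor coefficients, no linear term, and value $1$ at $z=1$. So it is the generating function of an offspring law. The particle system with this law and rate $\beta$ has mechanism $\phi=-\Psi$. By Lemma 4.1, $s_\lambda=\hat s_{\lambda+c}$. In view of Theorem 3.1, it suffices to show that $\psi$ is explosive if and only if this particle system is.

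For $\theta\in(0,1]$, the Laplace transform of $Z^{(\varepsilon)}_t(E)$ at $\theta$ is $\exp(-\nu(v^{\varepsilon,\theta}_t))$, where $v^{\varepsilon,\theta}$ solves
$$\partial_tv=Lv-\psi^{(\varepsilon)}(v),\qquad v_0=\theta.$$
As $\varepsilon\downarrow0$, $\psi^{(\varepsilon)}$ decreases to $\psi$. Moreover $\psi(u)\ge-cu$ for $u\ge1$. By the comparison principle for locally Lipschitz nonlinearities, $v^{\varepsilon,\theta}$ increases as $\varepsilon\downarrow0$, and
$$\theta e^{-C_Tt}\le v^{\varepsilon,\theta}_t\le e^{ct},\qquad t\le T.$$
By dominated convergence, the limit $v^\theta$ solves $\partial_tv=Lv-\psi(v)$.

The function $U_t\theta$ is a subsolution of this equation, and it is at least $\theta e^{-t\sup\beta}$. Since $\psi$ is Lipschitz on compact subsets of $(0,\infty)$, uniformly in $x$, we get $U_t\theta\le v^\theta_t$.

On the other hand, $y=e^{-ct}v^\theta_t$ takes values in $[0,1]$. It solves $\partial_ty=Ly+h$ with $h=-e^{-ct}\psi(v^\theta_t)-cy$, and $h\le\phi(y)$ by convexity. Lemma 4.1 gives $y\le U_t\theta$.

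Since $U_t\theta\downarrow u_t$ as $\theta\downarrow0$, we conclude that
$$\nu(u_t)\le\lim_{\theta\downarrow0}\ \sup_{0<\varepsilon\le1}\nu(v^{\varepsilon,\theta}_t)\le e^{ct}\nu(u_t).$$
The middle term vanishes if and only if the family $Z^{(\varepsilon)}_t(E)$, $\varepsilon\in(0,1]$, is tight. $\square$
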